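\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mahler volume and flag number]{Mahler volume and flag number:\\ equality cases, non-symmetric polytopes and Funk balls}
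\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $P\subset\RR^d$ is a convex polytope of dimension $d\ge1$, and $\cF(P)$ counts its \emph{flags}, the chains $\bF=(F_0\subset\dots\subset F_d)$ of faces with $\dim F_k=k$. \emph{Hanner polytopes} are built from centered segments by products and free sums. We identify affinely isomorphic polytopes, admit a point as a Hanner polytope, and count a polytope among its own faces.

Winter \cite{W} recently proved that
\begin{equation}\label{eq:W}
\vol(P)\vol(P-P)^\circ\le\frac{\cF(P)}{(d!)^2},
\end{equation}
and conjectured that equality characterizes the faces of Hanner polytopes. We prove this conjecture, and we show that \eqref{eq:W} is the endpoint of a family of sharp inequalities. For a convex body $K\subset\RR^d$ and $0<\eps<\infty$ put
\[
M_\eps(K):=\frac1{\Lambda^d}\int_K\vol\big(K+\eps(K-K)-x\big)^\circ\,dx,\qquad \Lambda:=\log\Big(1+\frac1\eps\Big).
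\]
As $\eps\to\infty$ this tends to the Makai volume $M_\infty(K):=\vol(K)\vol(K-K)^\circ$.

\begin{theorem}\label{thm:main}
For every polytope $P\subset\RR^d$ and every $\eps\in(0,\infty]$,
\[
M_\eps(P)\le\frac{\cF(P)}{(d!)^2},
\]
with equality if and only if $P$ is a face of a Hanner polytope. A centrally symmetric polytope attains equality if and only if it is a Hanner polytope.
\end{theorem}

The case $\eps=\infty$ settles both parts of \cite[Conjecture 3]{W}.

For $P=-P$, inequality \eqref{eq:W} reads $\vol(P)\vol(P^\circ)\le 2^d\cF(P)/(d!)^2$, as had been conjectured by Freij, Schmitt, Schymura and Ziegler (see \cite[Conjecture 10.1]{FVW}). This bound on the Mahler volume fails already for a triangle. Our second result is the optimal bound without symmetry.

\begin{theorem}\label{thm:nonsym}
Suppose that the origin is the centroid or the Santal\'o point of $P$. Then
\[
\vol(P)\vol(P^\circ)\le\frac{(d+1)^d}{(d!)^3}\,\cF(P),
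\]
with equality if and only if $P$ is a simplex.
\end{theorem}

For $K=-K$, the quantity $M_\eps$ comes from Funk geometry. With $\lambda:=1/(1+2\eps)$ we have $K+\eps(K-K)=\lambda^{-1}K$, and so
\begin{equation}\label{eq:funk}
\Lambda^dM_\eps(K)=\int_{\lambda K}\vol(K-x)^\circ\,dx,\qquad\Lambda=\log\frac{1+\lambda}{1-\lambda}.
\end{equation}
Up to a factor depending only on $d$, this is the Holmes--Thompson volume of the Funk ball of radius $-\log(1-\lambda)$ about the origin. Faifman, Vernicos and Walsh showed that $M_\eps(P)\to\cF(P)/(d!)^2$ as $\eps\to0$ for centrally symmetric $P$ \cite[Theorem 1.2]{FVW}. By Theorem \ref{thm:main}, no ball exceeds this limit. They also conjectured the following lower bound, and proved it for unconditional bodies \cite[Conjecture 1.1, Theorem 1.3]{FVW}.

\begin{theorem}\label{thm:lower}
Every convex body $K=-K$ in $\RR^d$ satisfies $M_\eps(K)\ge2^d/d!$ for all $\eps\in(0,\infty)$.
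\end{theorem}

\begin{corollary}\label{cor:flag}
Let $P$ be centrally symmetric and $0<\eps<\infty$. Then
\[
2^dd!\le(d!)^2M_\eps(P)\le\cF(P).
\]
Moreover, $\cF(P)=2^dd!$ only for Hanner polytopes.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:lower}. If the outer terms agree, then $P$ attains equality in Theorem \ref{thm:main}.
\end{proof}

We do not determine all equality cases of Theorem \ref{thm:lower}, and we do not treat the non-symmetric half of \cite[Conjecture 1.1]{FVW}. We also leave open the following question; compare the Bishop--Gromov type statements in \cite[Section 10]{FVW}.

\begin{question}
Is $M_\eps(P)$ a non-increasing function of $\eps$?
\end{question}

\subsection{A comment on earlier work}

The upper bounds rest on Winter's idea of letting a linear functional select a pulling triangulation. The map $Y_{\bF}$ of Section \ref{sec:pulling} and its injectivity are from \cite{W}. We add that it is onto and lift it to $P\times\RR^d$, which turns his estimate into an exact change of variables.

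Our analysis of equality passes through the condition that disjoint faces lie in parallel supporting hyperplanes. This condition goes back to Hanner \cite{H}, and the centrally symmetric polytopes that satisfy it were classified by Hansen and Lima \cite{HL}. Our classification needs no symmetry and does not use theirs. Graphs without induced four-node paths have been used before to recognize Hanner polytopes among unconditional and locally anti-blocking polytopes \cite{R,SW,C}.

The proof of Theorem \ref{thm:lower} follows OpenAI's proof of the symmetric Mahler conjecture \cite{O}, which is the limit case $\eps\to\infty$. The strategy and Lemma \ref{lem:feasible} are theirs. Our contribution there is a different conformal map, adapted to the Funk volume. The outer inequality of Corollary \ref{cor:flag} is Kalai's flag conjecture. It also follows, with its equality case, by combining \cite{W} and \cite{O}. Theorems \ref{thm:main} and \ref{thm:nonsym} are independent of \cite{O}.

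\section{Pulling coordinates}\label{sec:pulling}

For $t\in\RR^d$ write $h(t):=\max_{x\in P}\ip tx$ and $w(t):=h(t)+h(-t)$. Given a flag $\bF$, put
\[
y_k:=\max_{x\in F_k}\ip tx-\max_{x\in F_{k-1}}\ip tx,\qquad Y_{\bF}(t):=(y_1,\dots,y_d).
\]
Let $C_{\bF}$ be the open set of those $t$ for which all $y_k$ are positive.

\begin{lemma}\label{lem:bij}
Let $G$ be a facet of a polytope $F$, let $f$ be affine on $G$, and let $m>\max_Gf$. Then $f$ has exactly one affine extension to $F$ with maximum $m$. Consequently, $Y_{\bF}\colon C_{\bF}\to\RR^d_{>0}$ is a bijection.
\end{lemma}

\begin{proof}
The extensions are $f_0+s\ell$ with $s\in\RR$, where $f_0$ is one of them and $\ell$ is affine, zero on $G$ and positive on $F\setminus G$. The maximum of $f_0+s\ell$ over the vertices outside $G$ is an increasing bijection $\RR\to\RR$ as a function of $s$. This gives the first claim. For the second, translate $F_0$ to the origin and apply the first claim to $F_1,\dots,F_d$ in turn.
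\end{proof}

Call $t$ \emph{generic} if $\ip t\cdot$ is injective on the vertices of $P$. In that case let $v_k$ be the vertex of $F_k$ at which $\ip t\cdot$ is largest. Then $t\in C_{\bF}$ if and only if $v_k\notin F_{k-1}$ for all $k$.

Every face is subdivided by the pyramids from its top vertex over the facets that miss this vertex. By recursion, the simplices
\[
\Delta_t(\bF):=\conv\{v_0,\dots,v_d\},\qquad\text{for the flags with }t\in C_{\bF},
\]
have disjoint interiors and cover $P$. They form the \emph{pulling triangulation} for the order given by $t$. The points of $\Delta_t(\bF)$ are parametrized by
\[
x=v_d-\sum_{k=1}^d\mu_k(v_k-v_{k-1}),\qquad\mu\in S:=\{0\le\mu_1\le\dots\le\mu_d\le1\}.
\]
In this way almost every pair $(x,t)\in P\times\RR^d$ determines a triple $(\bF,\mu,y)$, and
\begin{equation}\label{eq:coords}
h(t)-\ip tx=\sum_k\mu_ky_k,\qquad w(t)=\sum_ky_k+\delta_{\bF}(t),
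\end{equation}
where $\delta_{\bF}(t):=\ip t{F_0}-\min_{x\in P}\ip tx\ge0$.

\begin{lemma}\label{lem:cov}
For every measurable $\varphi\ge0$,
\[
\int_{P\times\RR^d}\varphi(\mu,y)\,dx\,dt=\cF(P)\int_{S\times\RR^d_{>0}}\varphi(\mu,y)\,d\mu\,dy.
\]
\end{lemma}

\begin{proof}
Fix $\bF$. The generic points of $C_{\bF}$ form finitely many open cones on which $v_0,\dots,v_d$ are constant. On such a cone $y=Dt$ and $x=v_d-D^\top\mu$, where $D$ is the invertible matrix with rows $v_k-v_{k-1}$. Hence $dx\,dt=d\mu\,dy$. By Lemma \ref{lem:bij} and piecewise linearity, the images of these cones partition $\RR^d_{>0}$ up to a null set. Now sum over all flags.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the identity $d!\vol(L^\circ)=\int_{\RR^d}e^{-h_L(t)}dt$, where $h_L$ is the support function of $L$. For finite $\eps$, \eqref{eq:coords} and Lemma \ref{lem:cov} give
\begin{align*}
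d!\,\Lambda^dM_\eps(P)&=\int_{P\times\RR^d}e^{-\eps w(t)-h(t)+\ip tx}\,dx\,dt
\le\int_{P\times\RR^d}e^{-\sum_k(\eps+\mu_k)y_k}\,dx\,dt\\
&=\cF(P)\int_S\prod_k\frac{d\mu_k}{\eps+\mu_k}=\cF(P)\,\frac{\Lambda^d}{d!}.
\end{align*}
Likewise $d!\,M_\infty(P)=\int e^{-w(t)}\,dx\,dt\le\int e^{-\sum_ky_k}\,dx\,dt=\cF(P)/d!$. In both cases only $\delta_{\bF}$ was discarded. By continuity, equality holds if and only if
\begin{equation}\label{eq:E}
\delta_{\bF}=0\text{ on }C_{\bF}\text{ for every flag }\bF.
\end{equation}

It remains to find the polytopes that satisfy \eqref{eq:E}. For a polytope $P$ of any dimension, let $\cA(P)$ be the set of affine functions on $\aff P$ that map $P$ into $[0,1]$. Call $P$ \emph{extendable} if the restriction $\cA(P)\to\cA(G)$ is onto for every non-empty face $G$. Equivalently, every affine function on a face extends to $P$ with the same range. Faces of extendable polytopes are extendable.

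\begin{lemma}\label{lem:ext}
Condition \eqref{eq:E} holds if and only if $P$ is extendable.
\end{lemma}

\begin{proof}
Assume \eqref{eq:E} and let $f\in\cA(G)$, where $\dim G=j$. The image of $\cA(P)$ in $\cA(G)$ is closed, so we may assume that $f<1$ on $G$ and that $f$ is injective on the vertices of $G$. Choose a flag with $F_j=G$ such that, for $k\le j$, the face $F_{k-1}$ misses the top vertex of $F_k$. By Lemma \ref{lem:bij} we can extend $f$ to $F_{j+1},\dots,F_d$ with strictly increasing maxima, all below $1$. The linear part of the extension lies in $C_{\bF}$. By \eqref{eq:E}, its minimum over $P$ is attained at $F_0\subseteq G$. So the extension belongs to $\cA(P)$.

Conversely, let $P$ be extendable, $t\in C_{\bF}$ and $f:=\ip t\cdot$. Extend $f|_{F_{k-1}}$ to a function $f'$ on $F_k$ with the same range. The affine function $f-f'$ vanishes on $F_{k-1}$, and it is positive somewhere on $F_k$ because $y_k>0$. Hence $f\ge f'$ on $F_k$, so $\min_{F_k}f=\min_{F_{k-1}}f$. As this holds for all $k$, we get $\delta_{\bF}(t)=0$.
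\end{proof}

Both $\cF(P)/d!$ and $d!\vol(P)\vol(P^\circ)$ are multiplicative under products and invariant under polarity. So a Hanner polytope has $2^dd!$ flags and Mahler volume $4^d/d!$, and it attains equality for $\eps=\infty$. It is therefore extendable, and so are its faces. The theorem is now reduced to the converse:

\begin{proposition}\label{prop:class}
Every extendable polytope is a face of a Hanner polytope. Every centrally symmetric extendable polytope is a Hanner polytope.
\end{proposition}

We first show that disjoint faces can be separated. This yields a graph on the facets, from which we read off a decomposition into products and joins. Until the end of the section, $P$ is extendable.

\subsection{Separating faces}

We write $[f=c]$ for $\{x\in P: f(x)=c\}$. The \emph{slack} of a facet is the affine function that vanishes on it and has maximum $1$ on $P$.

\begin{lemma}[Sliding]\label{lem:slide}
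Let $\ell$ be a slack and let $a,b\in P$ satisfy $\ell(a)=\ell(b)$. Then $a-b=a'-b'$ for some $a',b'\in[\ell=0]$.
\end{lemma}

\begin{proof}
Let $H:=[\ell=0]$ and let $u$ be a linear function. Extend $u|_H$ to a function $u'$ on $P$ with the same range. Since $u'-u$ is a multiple of $\ell$, we have $u(a-b)=u'(a)-u'(b)\le\max_{H-H}u$. Hence $a-b\in H-H$.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $G_1,G_2$ are disjoint faces, then some $f\in\cA(P)$ is $1$ on $G_1$ and $0$ on $G_2$.
\item Let $g\in\cA(P)$, $A:=[g=1]$ and $B:=[g=0]$. If $F$ is a face disjoint from $A$, then some $f\in\cA(P)$ is $1$ on $A$ and $0$ on $B\cup F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the dimension. Both claims are trivial if one of $G_1,G_2$, respectively one of $A,F$, is empty. This covers dimension $0$.

\emph{Step 1: {\upshape(ii)} holds if some facet $H\supseteq F$ contains neither $A$ nor $B$.}
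By induction there is $f_1\in\cA(H)$ that is $1$ on $A\cap H$ and $0$ on $(B\cap H)\cup F$. For small $\eta>0$, the function $f_2:=(g-\eta f_1)/(1-\eta)$ also lies in $\cA(H)$, as one checks at the vertices. Extend $f_1$ and $f_2$ to elements of $\cA(P)$. With $\ell$ the slack of $H$,
\[
g=\eta f_1+(1-\eta)f_2+c\ell\quad\text{for some }c\in\RR.
\]
A point of $A\setminus H$ shows $c\ge0$, and a point of $B\setminus H$ shows $c\le0$. So $c=0$, which forces $f_1=1$ on $A$ and $f_1=0$ on $B$. Take $f:=f_1$.

\emph{Step 2: {\upshape(i)} holds.}
Let $\rho\in(0,1]$ be the distance between $G_1$ and $G_2$ in the norm with unit ball $P-P$. Choose $x\in G_1$, $y\in G_2$ and $a,b\in P$ with
\[
x-y=\rho(a-b).
\]
Separating $G_1-G_2$ from the interior of $\rho(P-P)$ gives an affine function $g$ with $g(P)=[0,1]$ and $\min_{G_1}g-\max_{G_2}g\ge\rho$. If $\rho=1$, we are done.

Suppose $\rho<1$. From $\rho\le g(x)-g(y)=\rho(g(a)-g(b))\le\rho$ we get $g(a)=1$, $g(b)=0$, $g(x)=\min_{G_1}g$ and $g(y)=\max_{G_2}g$. Moreover $g(x)<1$ or $g(y)>0$, and by symmetry we assume the former. Let $F$ be the smallest face containing $x$. Then $g$ is constant on $F$, so $F$ is disjoint from $[g=1]$. In particular some facet $[\ell=0]\supseteq F$ misses $a$. It also misses $b$, because $\rho\ell(b)=\rho\ell(a)+\ell(y)>0$. Step 1 now provides $f\in\cA(P)$ with $f(a)=1$ and $f(b)=f(x)=0$. But then $-f(y)=f(x)-f(y)=\rho>0$, a contradiction.

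\emph{Step 3: {\upshape(ii)} holds.}
By Step 1 we may assume that each facet containing $F$ contains $A$ or $B$. Let $B'$ be the smallest face containing $B\cup F$. A point of $A\cap B'$ would lie in every facet containing $F$, and hence in $F$. So $A\cap B'=\emptyset$, and (i) applies.
\end{proof}

\subsection{The graph of slacks}

Let $\dim P\ge1$. Call an affine function \emph{binary} if it takes only the values $0$ and $1$ on the vertices of $P$. Lemma \ref{lem:sep}(i), applied to a vertex and a facet that misses it, shows that every slack is binary. Furthermore,
\begin{equation}\label{eq:sum}
\text{every binary function is a sum of distinct slacks.}
\end{equation}
Indeed, if $f\ne0$ is binary, then $[f=0]$ lies in a facet $[\ell=0]$. So $\ell\le f$, and we continue with the binary function $f-\ell$.

Let $\Gamma$ be the graph whose nodes are the slacks, with $\ell$ and $\ell'$ adjacent if $\ell+\ell'\le1$ on $P$. Two slacks are non-adjacent exactly if both equal $1$ at some vertex. By \eqref{eq:sum}, $1-\ell$ is a sum of distinct neighbors of $\ell$.

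\begin{lemma}\label{lem:P4}
$\Gamma$ has no induced path on four nodes.
\end{lemma}

\begin{proof}
Suppose that $\ell_1,\ell_2,\ell_3,\ell_4$ is such a path. Apply Lemma \ref{lem:sep}(ii) to $g=(\ell_1+\ell_4)/2$ and $F=[\ell_2+\ell_3=1]$. We obtain $f\in\cA(P)$ that is $1$ where $\ell_1=\ell_4=1$, and $0$ where $\ell_1=\ell_4=0$ or $\ell_2=1$ or $\ell_3=1$. Checking at the vertices shows that $k:=\ell_1+\ell_4-f$ lies in $\cA(P)$. Choose vertices $a,b,c$ with
\[
\ell_1(a)=\ell_3(a)=1,\qquad\ell_2(b)=\ell_4(b)=1,\qquad\ell_1(c)=\ell_4(c)=1.
\]

Slide $c-b=c'-b'$ into $[\ell_4=0]$. Both $\ell_1$ and $f$ increase by $1$ from $b$ to $c$, so $\ell_1(c')=f(c')=1$. Hence $k(c')=0$. Also $\ell_3(c')=0$, since $f+\ell_3\le1$ on $P$.

Next slide $a-c'=a''-c''$ into $[\ell_1=0]$. We have $k(a)=1$, so both $\ell_3$ and $k$ increase by $1$ from $c'$ to $a$. Therefore $\ell_3(a'')=k(a'')=1$. But $\ell_3(a'')=1$ forces $\ell_4(a'')=0$, and so $k(a'')=-f(a'')\le0$. This is a contradiction.
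\end{proof}

\subsection{Products and joins}

The \emph{join} $Q'*Q''$ is the convex hull of two non-empty polytopes lying in skew affine subspaces. An affine function on it can be prescribed independently on $Q'$ and on $Q''$.

Two vertices $\alpha,\alpha'$ of a polytope are \emph{opposite} if some affine function is maximized only at $\alpha$ and minimized only at $\alpha'$. In this case $\alpha-\alpha'$ is not the difference of any other pair of points of the polytope. Note that
\begin{equation}\label{eq:three}
\text{a join of dimension at least $2$ has three pairwise opposite vertices.}
\end{equation}
Indeed, take two opposite vertices of a part of positive dimension and any vertex of the other part.

\begin{lemma}\label{lem:structure}
We have $P=Q_1\times\dots\times Q_r\times Z$ with $r\ge0$, where each $Q_i$ is a join of dimension at least $2$ and $Z$ is centrally symmetric, possibly a point.
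\end{lemma}

\begin{proof}
We use induction on the dimension, the case of a point being trivial.

Suppose first that no component of $\Gamma$ has more than two nodes. Then $1-\ell$ is a slack whenever $\ell$ is. Let $a,b$ be opposite vertices. If $\ell(a)=\ell(b)$ for some slack $\ell$, then Lemma \ref{lem:slide} gives both $\ell(a)=0$ and $1-\ell(a)=0$, which is absurd. So every slack equals $1/2$ at $(a+b)/2$, and $P$ is symmetric about this point.

Now let $\Gamma_1$ be a component with at least three nodes. A connected graph on at least two nodes with no induced four-node path has a disconnected complement \cite{S}. So the nodes of $\Gamma_1$ split into non-empty sets $X$ and $Y$, with each node of $X$ adjacent to each node of $Y$. Put
\[
\pi:=(\ell)_{\ell\in\Gamma_1}\colon P\to\RR^X\times\RR^Y,\qquad Q:=\pi(P).
\]
Every vertex of $P$ is mapped into $\RR^X\times0$ or into $0\times\RR^Y$. Also, $Q$ lies in a hyperplane that misses the origin, because $1=\ell+(1-\ell)$ is a sum of slacks from $\Gamma_1$. Hence $Q=Q_X*Q_Y$, where $Q_X$ and $Q_Y$ are the parts of $Q$ in these two subspaces. We have $\dim Q\ge2$, since a segment carries only two non-constant binary functions.

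We will show that $P$ is a product $Q\times W$. Then $W$ is a proper face of $P$, and induction finishes the proof. Call a face $E$ of $P$ \emph{horizontal} if $\pi(E)=Q$.

\smallskip
\emph{Claim 1. Every face $F$ that is not horizontal lies in $[\ell=0]$ for some $\ell\in\Gamma_1$.}

The set $\pi(F)$ misses a vertex $\alpha$ of $Q$, say $\alpha\in Q_X$. As $Q$ is a join, there is $g\in\cA(P)$ with $[g=1]=\pi^{-1}(\alpha)$ and $[g=0]=\pi^{-1}(Q_Y)$. By Lemma \ref{lem:sep}(ii), $F\cup\pi^{-1}(Q_Y)$ lies in a proper face, and hence in a facet $[\ell=0]$. For $\ell'\in Y$ we have $[\ell'=1]\subseteq\pi^{-1}(Q_Y)$. So $\ell$ is adjacent to $\ell'$, and $\ell\in\Gamma_1$.

\smallskip
\emph{Claim 2. Let $E$ be a horizontal face, and let $n$ be the slack, in $E$, of a horizontal facet of $E$. Then $E\cap[n=1]$ is horizontal.}

For $E=P$ we have $n\notin\Gamma_1$. If $[n=1]$ were not horizontal, Claim 1 would make $n$ adjacent to a node of $\Gamma_1$. So the claim holds for $P$.

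Faces above a horizontal face are horizontal. It therefore suffices to pass from a face $E$ for which the claim holds to a horizontal facet $H$ of $E$. We work inside the extendable polytope $E$, and call a function \emph{basic} if it factors through $\pi$. By Claim 1, the slack of a non-horizontal facet of $E$ is basic. If $k$ is binary and not basic, then by \eqref{eq:sum} both $k$ and $1-k$ dominate the slack of some horizontal facet. Since the claim holds for $E$, it follows that
\begin{equation}\label{eq:both}
\text{$k$ takes both values $0$ and $1$ on the fiber over each vertex of $Q$.}
\end{equation}

Write $H=[n=0]$. A horizontal facet of $H$ has the form $R=H\cap[n'=0]$, where $n'\ne n$ is the slack of another horizontal facet of $E$. The slack of $R$ in $H$ is $n'|_H$. Suppose that $H\cap[n'=1]$ is not horizontal. By Claim 1 there is $\ell\in\Gamma_1$ with $1-\ell-n'\in\cA(H)$. This function has an extension
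\[
k=1-\ell-n'+cn\in\cA(E).
\]
The faces $[n'=1]$ and $[n=1]$ are horizontal. So there is a vertex with $\ell=n'=1$, which gives $c\ge1$, and a vertex with $\ell=0$ and $n=1$, which gives $c\le1$. Thus $c=1$, and $k$ is binary. The function $n-n'$ is non-zero and vanishes on the horizontal face $R$. So it is not basic, and neither is $k$.

By \eqref{eq:three}, $Q$ has opposite vertices $\alpha,\alpha'$ at which $\ell$ takes the same value. On both of their fibers $k=n-n'$, or on both of them $1-k=n'-n$. After exchanging the names of $n$ and $n'$ if necessary, we have $n\ge n'$ on both fibers, and by \eqref{eq:both} there is a point $b$ over $\alpha'$ with $n(b)=1$ and $n'(b)=0$. Choose a point $a$ over $\alpha$ with $n'(a)=1$. Then $n(a)=1$, so we can slide $a-b=a'-b'$ into $[n=0]$. We get $n'(a')=1$, and $\pi(a')=\alpha$ because $\alpha$ and $\alpha'$ are opposite. This contradicts $n\ge n'$ and proves Claim 2.

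\smallskip
Let $W$ be the fiber of $P$ over a point in the relative interior of $Q$. By Claim 1, the faces that meet $W$ are the horizontal ones, and $W$ meets their relative interiors. So $E\mapsto E\cap W$ is an order isomorphism from the horizontal faces to the non-empty faces of $W$, and it lowers dimensions by $\dim Q$.

The vertices of $W$ thus correspond to the faces that $\pi$ maps isomorphically onto $Q$. We call these faces \emph{sections}. An edge of $W$ corresponds to a face whose only proper horizontal faces are two sections. These two sections are parallel by Claim 2. The graph of $W$ is connected, so all sections are translates of each other. Every fiber over the relative interior of $Q$ is the convex hull of its points in the sections. Hence $P$ is the product $Q\times W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
We use induction on the dimension, and first let $P=-P$ have positive dimension. Let $G$ be a facet. Its slack is binary, so $P=\conv(G\cup-G)$. Apply Lemma \ref{lem:structure} to $G$, and write $G=Q_1\times\dots\times Q_r\times Z$. By induction, $Z$ is a Hanner polytope.

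If $r=0$, then $P$ is the product of $Z$ and a segment, so it is a Hanner polytope.

If $r=1$, write $G=(Q'*Q'')+Z$ with $Z=-Z$. The linear spans of $Q'$, $Q''$ and $Z$ are independent. Therefore
\[
P=(T'\oplus T'')\times Z,\qquad T':=\conv(Q'\cup-Q'),\quad T'':=\conv(Q''\cup-Q''),
\]
where $\oplus$ denotes the free sum. The polytope $T'\oplus T''$ is a face of $P$, so it is extendable. It contains $T'$, and the proper faces of $T'$ are among its faces. So $T'$ is extendable, and likewise $T''$. By induction both are Hanner polytopes, and hence so is $P$.

The case $r\ge2$ cannot occur. Otherwise write $G=Q_1\times Q_2\times G'$. By \eqref{eq:three} there are pairwise opposite vertices $\alpha_1,\alpha_2,\alpha_3$ of $Q_1$ and $\beta_1,\beta_2,\beta_3$ of $Q_2$. Let $\gamma,\gamma'$ be opposite vertices of $G'$, with $\gamma=\gamma'$ if $G'$ is a point. Put
\[
a=(\alpha_1,\beta_1,\gamma),\quad b=(\alpha_2,\beta_2,\gamma'),\quad a'=(\alpha_1,\beta_3,\gamma),\quad b'=(\alpha_3,\beta_2,\gamma').
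\]
Some affine function $G\to[-1,1]$ is $1$ only at $a$ and $-1$ only at $b$. Its linear extension to $\RR^d$ shows that $[a,-b]$ is an edge of $P$. In the same way $[a',-b']$ is an edge, and the two edges are disjoint. Lemma \ref{lem:sep}(i) gives $f\in\cA(P)$ with $f(a)-f(a')=1$ and $f(b')-f(b)=f(-b)-f(-b')=1$. Adding these equations yields $f(\alpha_3,\beta_1,\gamma)-f(\alpha_2,\beta_3,\gamma)=2$, which is impossible.

Finally, let $P$ be arbitrary. By Lemma \ref{lem:structure}, $P$ is centrally symmetric, or it is a product or a join of proper faces. It remains to see that faces of Hanner polytopes are closed under these two operations. For products this is clear. For joins, let $Q'$ and $Q''$ be faces of Hanner polytopes $T'$ and $T''$. After multiplying $T'$ and $T''$ by segments, we may assume that these faces are proper. Then $Q'*Q''$ is a face of $T'\oplus T''$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonsym}}

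Let $c(x,t)$ be the centroid of the simplex $\Delta_t(\bF)$ that contains $x$. It has the coordinates $\mu_k=k/(d+1)$, so $h(t)-\ip t{c(x,t)}=\sum_k\frac k{d+1}y_k$ by \eqref{eq:coords}. Lemma \ref{lem:cov} gives the identity
\begin{equation}\label{eq:centroid}
\int_{P\times\RR^d}e^{-h(t)}e^{\ip t{c(x,t)}}\,dx\,dt=\frac{\cF(P)}{d!}\prod_{k=1}^d\frac{d+1}k=\frac{(d+1)^d}{(d!)^2}\,\cF(P).
\end{equation}
For generic $t$ the simplices triangulate $P$, so $\int_Pc(x,t)\,dx=\int_Px\,dx$. Moreover $\int_{\RR^d}te^{-h(t)}dt=(d+1)!\int_{P^\circ}t\,dt$. Using $e^s\ge1+s$, we find that the left side of \eqref{eq:centroid} is at least
\[
d!\vol(P)\vol(P^\circ)+(d+1)!\,\Big\langle\int_Px\,dx,\int_{P^\circ}t\,dt\Big\rangle.
\]
The origin is the Santal\'o point of $P$ exactly if it is the centroid of $P^\circ$. So the second term vanishes under either hypothesis, and the inequality follows.

Equality holds if and only if $\ip t{c(x,t)}=0$ almost everywhere. The triangulation is constant for $t$ in some open cone, so equality forces each of its simplices to have centroid $0$. Their interiors are disjoint, so there is only one of them, and $P$ is a simplex. Conversely, the centroid and the Santal\'o point of a simplex coincide, and then $c(x,t)=0$. \qed

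\section{Proof of Theorem \ref{thm:lower}}

By continuity we may assume that $K$ is a polytope. Let $\mathcal B=\{\pm b_1,\dots,\pm b_N\}$ be the vertex set of $K^\circ$, and extend $\ip b\cdot$ linearly to $\CC^d$. By \eqref{eq:funk} we have to show that
\[
\int_{\lambda K}\vol(K-x)^\circ\,dx\ge\frac{(2\Lambda)^d}{d!}.
\]
The vertices of $(K-x)^\circ$ are the points $b/(1-\ip bx)$ with $b\in\mathcal B$. The plan is to pack $(K-x)^\circ$ with simplices spanned by the origin and these vertices. The simplices are selected by a planar domain whose harmonic measure has density proportional to $1/(1-s)$ along its upper boundary, where $s$ is the real coordinate. Building a domain from a prescribed boundary distribution is an idea of Gross \cite{G}.

Define a $2\pi$-periodic continuous function $\sigma$ by
\[
\sigma(\theta):=1-(1-\lambda)e^{\Lambda\theta/\pi}\quad(0\le\theta\le\pi),\qquad\sigma(\theta+\pi)=-\sigma(\theta).
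\]
On $[0,\pi]$ it decreases from $\lambda$ to $-\lambda$, and
\begin{equation}\label{eq:law}
\frac{-\sigma'(\theta)}{1-\sigma(\theta)}=\frac\Lambda\pi.
\end{equation}
Its Fourier coefficients are $O(n^{-2})$. Hence there is an odd holomorphic function $\Phi$ on the unit disk $\DD$, continuous on $\overline\DD$ and with $\Phi'$ in the Hardy space $H^2$, such that $\re\Phi(e^{i\theta})=\sigma(\theta)$. Define $\beta$ on $[-\lambda,\lambda]$ by $\im\Phi(e^{i\theta})=\beta(\sigma(\theta))$ for $0\le\theta\le\pi$.

\begin{lemma}\label{lem:lens}
We have $\beta(s)+\beta(-s)>0$ for $|s|<\lambda$, and $\Phi$ maps $\DD$ conformally onto the interior $D$ of
\[
\overline D=\{s+iu:|s|\le\lambda,\ -\beta(-s)\le u\le\beta(s)\}.
\]
The function $\beta$ is real analytic on $(-\lambda,\lambda)$, and it is not a polynomial.
\end{lemma}

\begin{proof}
The function $(1-\zeta^2)\Phi'(\zeta)$ lies in $H^2$. Its real part has the boundary values $-2\sigma'(\theta)\sin\theta>0$, so it is positive in $\DD$. In the coordinate $\tau=\operatorname{artanh}\zeta$ on the strip $|\im\tau|<\pi/4$, this says that $\re(d\Phi/d\tau)>0$. Let $\tau_+$ and $\tau_-$ lie on the upper and the lower boundary line. Integrating along the segment between them gives
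\[
\re\frac{\Phi(\tau_+)-\Phi(\tau_-)}{\tau_+-\tau_-}>0.
\]
If the two values of $\Phi$ have the same real part, it follows that $\im\Phi(\tau_+)>\im\Phi(\tau_-)$. As $\Phi$ is odd, this is the inequality $\beta(s)>-\beta(-s)$. So $\Phi$ maps the unit circle injectively onto $\partial D$, and by the argument principle it maps $\DD$ conformally onto $D$.

Put $\tilde\sigma(\theta):=1-(1-\lambda)e^{\Lambda\theta/\pi}$ for $\theta\in\CC$. The function $\Phi(e^{i\theta})-\tilde\sigma(\theta)$ is holomorphic for $\im\theta>0$ and purely imaginary on $(0,\pi)$. By reflection it is analytic there, and hence so is $\beta$. If $\beta$ were a polynomial, then $\Phi(e^{i\theta})=\tilde\sigma(\theta)+i\beta(\tilde\sigma(\theta))$ would hold for all $\im\theta>0$. The right side has the period $2\pi^2i/\Lambda$, which contradicts the injectivity of $\Phi$.
\end{proof}

Call $I\subseteq\{1,\dots,N\}$ a \emph{basis} if $(b_j)_{j\in I}$ is a basis of $\RR^d$. For $\zeta\in\overline\DD{}^I$ let $z_I(\zeta)\in\CC^d$ be the solution of $\ip{b_j}z=\Phi(\zeta_j)$ for $j\in I$. Put
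\[
\Theta_I:=\{\theta\in[0,2\pi)^I:\ip b{z_I(e^{i\theta})}\in\overline D\text{ for all }b\in\mathcal B\}.
\]
The next lemma is the boundary feasibility lemma of \cite{O}. We include its proof.

\begin{lemma}\label{lem:feasible}
$\sum_I\vol(\Theta_I)\ge(2\pi)^d$, where the sum runs over all bases.
\end{lemma}

\begin{proof}
We use the following consequence of the monotonicity and comparison theorems for generalized Lelong numbers \cite[Sections 3 and 5]{D}, applied to $\log|f|$ and $\log|z|$. Let $\Omega\subset\CC^d$ be a pseudoconvex open set containing $0$. Let $f\colon\Omega\to\CC^N$ be holomorphic, with $f^{-1}(0)=\{0\}$ and $f(z)=O(|z|^m)$, and suppose that $\{|f|\le r\}$ is compact for every $r<1$. Then
\begin{equation}\label{eq:lelong}
\int_{\{|f|<1\}}\sum_{|I|=d}\Big|\det\Big(\frac{\partial f_j}{\partial z_k}\Big)_{j\in I,\,k\le d}\Big|^2\,d\!\vol(z)\ge\frac{(\pi m)^d}{d!}.
\end{equation}

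The hypotheses hold for $\Omega:=\{z:\ip{b_j}z\in D\text{ for all }j\}$ and $f_j:=(\Phi^{-1}(\ip{b_j}z))^m$. Only bases contribute to \eqref{eq:lelong}. In the term of a basis $I$, substitute $z=z_I(\zeta)$ with $\zeta_j=\rho_j^{1/(2m)}e^{i\theta_j}$. The integrand becomes $(m/2)^d\,d\rho\,d\theta$, and $|f|<1$ implies $\sum_{j\in I}\rho_j<1$. Hence
\[
\frac{(2\pi)^d}{d!}\le\sum_I\vol\Big\{(\rho,\theta):\rho_j>0,\ \sum_{j\in I}\rho_j<1,\ z_I\big(\rho^{1/(2m)}e^{i\theta}\big)\in\Omega\Big\}.
\]
Let $m\to\infty$. A pair $(\rho,\theta)$ that lies in the set on the right for infinitely many $m$ has $\theta\in\Theta_I$, because $\Phi$ is continuous on $\overline\DD$. By Fatou's lemma, the upper limit of the right side is at most $\frac1{d!}\sum_I\vol(\Theta_I)$.
\end{proof}

For $x$ in the interior of $\lambda K$, consider the polytope
\[
R_x:=\{y\in\RR^d:\ip by\le\beta(\ip bx)\text{ for all }b\in\mathcal B\}.
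\]
By Lemma \ref{lem:lens}, it consists of those $y$ for which $\ip b{x+iy}\in\overline D$ for all $b\in\mathcal B$. For a linearly independent $d$-set $J\subset\mathcal B$, let $X_J$ be the set of those $x$ for which $R_x$ has a point at which all inequalities from $J$ are tight.

We claim that, for almost every $x$, no point of $R_x$ has more than $d$ tight inequalities. Those of $b$ and $-b$ are never tight together. So more than $d$ tight inequalities give a relation $\sum_{j=1}^rc_ja_j=0$, with $c_j\ne0$ and pairwise non-parallel $a_j\in\mathcal B$, such that
\[
\sum_{j=1}^rc_j\,\beta(\ip{a_j}x)=0.
\]
We may take the relation to be minimal, so that up to scaling there are only finitely many. The left side is analytic in $x$. Suppose that it vanishes identically. For each $j\ge2$, differentiate it along a vector orthogonal to $a_j$ but not to $a_1$. This gives $\beta^{(r-1)}\equiv0$, contrary to Lemma \ref{lem:lens}. So its zero set is null, and the claim follows.

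For almost every $x$, the sets $J$ with $x\in X_J$ therefore generate the normal cones at distinct vertices of $R_x$. These cones have disjoint interiors. So do the simplices
\[
\conv\Big(\{0\}\cup\Big\{\frac b{1-\ip bx}:b\in J\Big\}\Big)\subseteq(K-x)^\circ.
\]
Adding up their volumes and integrating gives
\[
\int_{\lambda K}\vol(K-x)^\circ\,dx\ge\frac1{d!}\sum_J\int_{X_J}\frac{|\det J|\,dx}{\prod_{b\in J}(1-\ip bx)}.
\]

In the term of $J$, substitute $\ip bx=\sigma(\theta_b)$ with $\theta_b\in(0,\pi)$ for $b\in J$. By \eqref{eq:law}, the integrand becomes $(\Lambda/\pi)^d\,d\theta$. Up to a null set, $X_J$ becomes the set of those $\theta$ for which the solution of $\ip bz=\Phi(e^{i\theta_b})$, $b\in J$, has $\ip{b'}z\in\overline D$ for all $b'\in\mathcal B$.

Since $\Phi$ is odd, the vector $-b_j$ with the angle $\theta$ imposes the same equation as $b_j$ with the angle $\theta+\pi$. So the $2^d$ sets $J$ that arise from a basis $I$ by choosing signs together account for $\Theta_I$. With Lemma \ref{lem:feasible} we conclude that
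\[
\int_{\lambda K}\vol(K-x)^\circ\,dx\ge\frac1{d!}\Big(\frac\Lambda\pi\Big)^d\sum_I\vol(\Theta_I)\ge\frac{(2\Lambda)^d}{d!}.
\]
This proves Theorem \ref{thm:lower}. \qed

\end{document}
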